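\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Qab}{\Q^{\rm ab}}
\newcommand{\qm}[3]{A_{#3}^{#1\to #2}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Demazure flags and mock theta functions in arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\qm{\ell}{m}{n}(x,q)$ be the generating series for the graded multiplicities in level $m$ flags of level $\ell$ Demazure modules for $\mathfrak{sl}_2[t]$. Biswal, Chari, Schneider and Viswanath expressed the specializations $\qm{1}{3}{n}(q^k,q)$ through fifth order mock theta functions. We prove that a result of this kind holds for a pair $\ell<m$ if and only if $\ell\le 2$. For $\ell=1,2$ and every $m$ we give a finite spanning set of mock theta functions, together with their shadows. For $\ell\ge3$ we find an obstruction in the behaviour of the series as $q\to1$.
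\end{abstract}

\section*{Introduction}

This paper concerns the Demazure modules $D(\ell,s)$ of level $\ell$ and highest weight $s$ for the current algebra $\mathfrak{sl}_2[t]$. For $m\ge\ell$, such a module has a filtration whose quotients are grade shifts of level $m$ Demazure modules \cite{Naoi,CSSW}. Summing the graded multiplicity of $D(m,n)$ over $s$ gives a series $\qm{\ell}{m}{n}(x,q)$. Biswal, Chari, Schneider and Viswanath \cite[Theorem 1.6]{BCSV} discovered that $\qm{1}{3}{n}(q^k,q)$ can always be written in terms of Ramanujan's fifth order mock theta functions $\phi_0,\phi_1,\psi_0,\psi_1$. Their proof rests on explicit formulae for the pairs of levels $(1,2)$ and $(2,3)$.

Much more is now known about the multiplicities. Biswal and Kus \cite{BK} described them by Dyck paths when $\ell=1$. Kato \cite{Kato} related them to thick Demazure modules and, for $n<m$, to level-restricted Kostka polynomials. The twisted case is treated in \cite{BCK}, and the case $q=1$ is developed further in \cite{B,BOZ}. To our knowledge, however, $(1,3)$ has remained the only pair with $m\ge\ell+2$ for which the modular nature of the series $\qm{\ell}{m}{n}(q^k,q)$ was known.

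We decide, for every pair $\ell<m$, whether the theorem of \cite{BCSV} extends. It does for $\ell=1$ and $\ell=2$, whatever the value of $m$, and the role of the order $5$ is taken by $2m-1$ and $3m-5$ respectively. It fails for every $\ell\ge3$. The positive result comes from writing the series as indefinite theta series divided by $\eta$ and applying the work of Zwegers \cite{Zw}. For the negative result we show that ratios of the series tend to powers of an algebraic number as $q\to1$. Mock modularity would force this number to be cyclotomic, and we prove that it is not even totally real. The idea of testing modularity at $q=1$ against the positive solution of an algebraic system comes from the work on Nahm's conjecture \cite{Za2,CGZ}.

The paper is arranged as follows. Section \ref{main} contains the statements, and Section \ref{chars} collects what is needed about graded characters. Sections \ref{low} and \ref{indef} treat $\ell\le2$. Sections \ref{limit} and \ref{high} treat $\ell\ge3$ and are independent of Sections \ref{low} and \ref{indef}.

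\section{The main results}\label{main}

\subsection{Demazure flags and generating series}
We write $\Z_+$ for the non-negative integers, $\Qab$ for the field generated by all roots of unity, and $(q;q)_a=\prod_{i=1}^a(1-q^i)$. As in \cite{BCSV}, the highest weight vector of $D(\ell,s)$ has grade zero. The polynomial $[D(\ell,s):D(m,n)]_q$ counts the grade shifts of $D(m,n)$ in a level $m$ flag of $D(\ell,s)$, and
$$\qm{\ell}{m}{n}(x,q)=\sum_{k\ge0}[D(\ell,n+2k):D(m,n)]_q\,x^k .$$
We shall see in Section \ref{pos} that $\qm{\ell}{m}{n}(q^k,q)$ lies in $\Z((q))$ and converges for $0<|q|<1$, for every $k\in\Z$.

\subsection{The classification}\label{class}
Let $q=e^{2\pi i\tau}$. By a \emph{modular form} we mean a weakly holomorphic modular form of weight in $\frac12\Z$ on a congruence subgroup. A \emph{mock theta function} is the holomorphic part of a harmonic Maass form of weight $\frac12$ on a congruence subgroup whose shadow is a linear combination, possibly zero, of unary theta series of weight $\frac32$; see \cite{Za}.

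Let $\M$ be the set of $F\in\C((q))$ satisfying a finite relation
\begin{equation}\label{defM}
P(q)F=\sum_i q^{c_i}f_i,\qquad 0\ne P\in\C[q],\quad c_i\in\Q,
\end{equation}
in which each $f_i$ is a modular form or a mock theta function. This is a vector space over $\C(q)$. The theorem of \cite{BCSV} places every $\qm{1}{3}{n}(q^k,q)$ in $\M$.

\begin{thm}
Let $m>\ell\ge1$. The series $\qm{\ell}{m}{n}(q^k,q)$ lie in $\M$ for all $n\in\Z_+$ and $k\in\Z$ if and only if $\ell\le2$.
\end{thm}

This follows from the two more precise theorems below.

\subsection{Levels one and two}\label{thmlow}
Put $\mu=m+1$. For $0\le r<m$, let $\varepsilon_r(N)=\pm1$ if $N\equiv\pm(r+1)\pmod{2\mu}$, and $\varepsilon_r(N)=0$ otherwise. For $\ell\in\{1,2\}$ and $m>\ell$, set
$$\kappa=\frac{\ell(\ell+2)}{\ell+1},\qquad d=\mu-\kappa .$$
Thus $(\ell+1)d$ equals $2m-1$ if $\ell=1$ and $3m-5$ if $\ell=2$. Using Kronecker symbols, define
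$$\omega_1(i)=\Big(\frac{-4}{i}\Big),\qquad \omega_2(i)=\Big(\frac{-3}{i}\Big),\qquad \varpi_1(N)=(-1)^N\omega_2(N),\qquad \varpi_2(2N)=-\omega_1(N).$$
For $0\le r<m$ and an integer $j\equiv r+1\pmod\ell$, put
\begin{align*}
h_{r,j}&=\frac{q^{(j-r-1)/2}}{(q;q)_\infty}\sum_{N\in\Z}\sum_{i\ge1}\varepsilon_r(N)\,\omega_\ell(i)\,
q^{\frac{N^2-(r+1)^2}{4\mu}+\frac{\kappa(i^2-1)}4+\frac{i|N-j|}2}\ \in\Z((q)),\\
\nu_{r,j}&=\frac{(r+1)^2}{4\mu}+\frac\kappa4-\frac{j^2}{4d}-\frac{j-r-1}2-\frac1{24}.
\end{align*}

\begin{thm}
Let $\ell\in\{1,2\}$ and $m>\ell$.
\begin{enumerate}
\item[(i)] For some $p_{r,j}\in\Q[q,q^{-1}]$, the series $q^{\nu_{r,j}}(h_{r,j}+p_{r,j})$ is a mock theta function whose shadow is a non-zero multiple of
$$g_{r,j}=\sum_{N\equiv j\ ({\rm mod}\ \ell)}\varepsilon_r(N)\,\varpi_\ell(N-j)\,(N-\mu j/d)\,q^{d(N-\mu j/d)^2/4\mu\kappa}.$$
\item[(ii)] For all $n\in\Z_+$ and $k\in\Z$, the series $(q;q)_{\lfloor n/m\rfloor}\,\qm{\ell}{m}{n}(q^k,q)$ lies in the $\Z[q,q^{-1}]$-span of $1$ and the $h_{r,j}$ with $1\le j\le(\ell+1)d/2$.
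\item[(iii)] Let $0\le r<m$ and $\bar r=\gcd(r,\ell)$. Then
$$\qm{\ell}{m}{r}(1,q)=\delta_{r,0}+q^{\bar r-r}h_{m-1-r,\,m-\bar r},\qquad\text{and}\qquad \qm{\ell}{m}{r}(q,q)=h_{r,1}\ \text{ if }\ell\mid r.$$
If $m\ge\ell+2$, then $q^c\qm{\ell}{m}{r}(1,q)$ is itself a mock theta function, where
$$c=\frac{(r+1)^2}{4\mu}-\frac{(\kappa-\bar r-1)^2}{4d}-\frac1{24}.$$
Its shadow vanishes exactly when $\ell=2$, $m$ is odd and $r\equiv1\pmod4$.
\end{enumerate}
\end{thm}

For $\ell=1$ there are $m(m-1)$ series $h_{r,j}$ in (ii). When $m=3$, part (iii) identifies them, up to constants and powers of $q$, with the six series in \cite[Theorem 1.6]{BCSV}. A new example is the mock theta function
$$q^{-1/280}\qm{2}{4}{0}(1,q)=q^{-1/280}(1+q^2+q^3+q^6+q^8+\cdots).$$

\subsection{Level at least three}\label{thmhigh}

\begin{thm}
Let $\ell\ge3$.
\begin{enumerate}
\item[(i)] Suppose that $m\ge\ell+2$. There is an algebraic integer $b\in(0,1)$, no positive power of which is totally real, such that
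$$\lim_{q\to1^-}\frac{\qm{\ell}{m}{n}(q^k,q)}{\qm{\ell}{m}{n}(1,q)}=b^{k\ell/2},\qquad n\in\Z_+,\ k\in\Z.$$
For each $n$, there is at most one $k\in\Z$ with $\qm{\ell}{m}{n}(q^k,q)\in\M$.
\item[(ii)] The series $\qm{\ell}{\ell+1}{\ell+1}(1,q)$ does not lie in $\M$.
\end{enumerate}
\end{thm}

\subsection{A comment on the exceptional specialization}
We expect that the single value of $k$ allowed by Theorem \ref{thmhigh}(i) never occurs, but we do not prove this. Our argument compares two specializations. It shows, for instance, that one of $\qm{\ell}{m}{n}(1,q)$ and $\qm{\ell}{m}{n}(q,q)$ lies outside $\M$, without saying which. Theorem \ref{class} does not depend on this point.

\section{Graded characters and difference operators}\label{chars}

The material in this section is essentially known. The operators $M_k$ are the rank one case of those of Jing \cite{Jing} and of Di Francesco and Kedem \cite{DK}. Equation \eqref{rep} is the supernomial recursion of \cite{SW}. Lemma \ref{lam} contains the alternating sum formula for restricted Kostka polynomials; compare \cite{FF,Kato}. We include short proofs in the normalization that we need.

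\subsection{}
Let $R=\Z[q^{\pm1/2}]$, and let $\Lambda\subset R[z^{\pm1}]$ consist of the elements invariant under $z\mapsto z^{-1}$. Write $f[N]$ for the coefficient of $z^N$ in $f$. For $p\in R[z^{\pm1}]$, $f\in\Lambda$ and $j,k\in\Z$, set
$$\mathcal Dp=\frac{zp(z)-z^{-1}p(z^{-1})}{z-z^{-1}},\qquad V_j=\mathcal D(z^j),\qquad M_kf=\mathcal D\big(z^kf(q^{-1/2}z)\big).$$
For $j\ge0$, the element $V_j=M_j1$ is the character of the irreducible module of highest weight $j$. We also regard $V_j$ as a multiplication operator. The definitions give
\begin{equation}\label{basic}
V_1M_k=M_{k+1}+M_{k-1},\qquad M_kf-zM_{k-1}f=z^{-k}f(q^{1/2}z).
\end{equation}
Expanding a composite, we find that
$$q^{k/2}M_jM_kf=a(z)f(q^{-1}z)+a(z^{-1})f(qz)-\frac{q^{k+1}V_{j-k}-q^kV_{j-k-2}}{z^2+z^{-2}-q-q^{-1}}\,f(z),$$
where the rational function $a$ depends only on $j+k$. Since $V_{i+2}+V_{i-2}=(z^2+z^{-2})V_i$, it follows that
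\begin{equation}\label{comm}
q^{k/2}M_jM_k-q^{(k-1)/2}M_{j+1}M_{k-1}=q^kV_{j-k}.
\end{equation}

\subsection{}
For a sequence $\xi=(\xi_1,\dots,\xi_p)$ in $\Z_+$, put $|\xi|=\sum\xi_i$, $\mathsf n(\xi)=\sum(i-1)\xi_i$ and
$$\chi_\xi=q^{\mathsf n(\xi)/2}M_{\xi_1}\cdots M_{\xi_p}1 .$$
Trailing zeros can be omitted. Since $V_{-1}=0$, equation \eqref{comm} shows that $\chi_\xi$ is unchanged when two adjacent entries differing by one are interchanged.

Let $\xi$ be a partition with $p\ge2$ parts, the last two being $j\ge k\ge1$. Let $\xi^+$ and $\xi^-$ be the partitions obtained by replacing these two parts by $j+1,k-1$ and by $j-k$, respectively. Applying \eqref{comm} to the last two factors gives
\begin{equation}\label{cv}
\chi_\xi=\chi_{\xi^+}+q^{(p-1)k}\chi_{\xi^-}.
\end{equation}
By the exact sequence of \cite[Theorem 5]{CV}, the graded characters of the fusion products $V(\xi)$ satisfy the same recursion. Induction on $\mathsf n(\xi)$ shows that $\chi_\xi$ is the graded character of $V(\xi)$.

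By \cite[Theorem 2]{CV}, we have $D(\ell,a\ell+r)\cong V(\ell^a,r)$ for $0\le r<\ell$. The graded character $\chi_{\ell,s}$ of $D(\ell,s)$ therefore satisfies
\begin{equation}\label{raise}
\chi_{\ell,s+\ell}=q^{s/2}M_\ell\chi_{\ell,s}\quad(s\ge0),\qquad \chi_{\ell,s+\ell-1}=q^{s/2}M_{\ell-1}\chi_{\ell,s}\quad(\ell\mid s).
\end{equation}
Finally, suppose that a partition $\xi$ has two parts equal to $k\ge1$. Let $\xi'$ be obtained by deleting them, and $\xi''$ by replacing them with $k+1,k-1$. Then \eqref{comm} with $j=k$ gives
\begin{equation}\label{rep}
\chi_\xi=\chi_{\xi''}+q^{k+\sum_i\min(k,\xi'_i)}\chi_{\xi'}.
\end{equation}

\subsection{}\label{pos}
Fix $m$. The $\chi_{m,n}$ form an $R$-basis of $\Lambda$. Let $\lambda_n:\Lambda\to R$ be the dual functionals, and put $\lambda_{-1}=0$. Thus $\lambda_n(\chi_{\ell,s})=[D(\ell,s):D(m,n)]_q$.

\begin{lem}
Let $\xi$ be a partition with parts at most $m$. Then $\lambda_n(\chi_\xi)$ lies in $\Z_+[q]$, and all its exponents are at least $(|\xi|^2-n^2)/4m$. It vanishes if $|\xi|-n$ is odd, or if more than $n/m$ parts equal $m$.
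\end{lem}

\begin{proof}
All assertions are clear for $\xi=(m^a,r)$. Otherwise $j<m$ in \eqref{cv}, so the parts of $\xi^\pm$ are at most $m$. Moreover $\xi^\pm$ have at least as many parts equal to $m$ as $\xi$ does. With $s=|\xi|$ we have $|\xi^-|=s-2k$ and
$$(p-1)k\ge k(s-k)/m=\big(s^2-(s-2k)^2\big)/4m .$$
The lemma follows by induction on $\mathsf n(\xi)$.
\end{proof}

Since $\dim D(\ell,s)\le2^s$, the lemma proves the convergence asserted in Section \ref{main}.

\subsection{}\label{lam}
For $0\le r<m$, put $\vartheta_r(N)=\varepsilon_r(N)\,q^{(N^2-(r+1)^2)/4\mu}$.

\begin{lem}
For $0\le r<m$, $j,k\in\Z$ and $f\in\Lambda$, we have
$$\lambda_r(V_{j-1}f)=\sum_N\vartheta_r(N)f[N-j],\qquad \lambda_r(M_kf)=q^{(k-r)/2}\lambda_{m-1-r}(V_{m-1-k}f).$$
\end{lem}

\begin{proof}
Since $\vartheta_r$ is odd, there is a functional $\lambda_r'$ with $\lambda'_r(V_{N-1})=\vartheta_r(N)$ for all $N\in\Z$. It satisfies $\lambda_r'(\mathcal Dp)=\sum_N\vartheta_r(N)p[N-1]$. As $V_{j-1}f=\mathcal D(z^{j-1}f)$, the first formula holds for $\lambda'_r$. We also get
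$$\lambda_r'(M_kf)=\sum_N\vartheta_r(N)\,q^{-(N-k-1)/2}f[N-k-1].$$
Replace $N$ by $\mu-N$ and use $\vartheta_r(\mu-N)=q^{(m-r-N)/2}\vartheta_{m-1-r}(N)$. This gives the second formula for the $\lambda_r'$.

In particular $\lambda'_rM_m=0$, so $\lambda_r'(\chi_{m,s})=0$ for $s\ge m$ by \eqref{raise}. For $s<m$ we have $\lambda'_r(\chi_{m,s})=\vartheta_r(s+1)=\delta_{r,s}$. Hence $\lambda_r'=\lambda_r$.
\end{proof}

\subsection{}\label{span}
We use the Pieri rule of \cite[Proposition 6.1]{BCSV}. For $s=a\ell+r$ with $0\le r<\ell$, it reads
\begin{equation}\label{pieri}
V_1\chi_{\ell,s}=\chi_{\ell,s+1}+(1-\delta_{r,0})\chi_{\ell,s-1}+q^{ar}(1-q^a)\chi_{\ell,s-2r-1}.
\end{equation}
Its transpose at level $m$ is, for $n=am+r$ with $0\le r<m$,
\begin{equation}\label{dual}
\lambda_nV_1=\lambda_{n-1}+(1-\delta_{r,m-1})\lambda_{n+1}+q^{(a+1)(m-1-r)}(1-q^{a+1})\lambda_{(a+2)m-1-r}.
\end{equation}
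Let $\mathcal V$ be the $R$-span of the functionals $\lambda_rV_j$ with $0\le r<m$ and $j\in\Z$.

\begin{lem}
The module $\mathcal V$ is stable under composition with $V_1$ and with every $M_k$. It contains $(q;q)_{\lfloor n/m\rfloor}\lambda_n$ for all $n$, and each of its elements is a finite combination of the $\lambda_n$.
\end{lem}

\begin{proof}
Stability follows from \eqref{basic} and Lemma \ref{lam}. The other assertions follow from \eqref{dual}, by induction on $a$ and on $j$ respectively.
\end{proof}

\section{The series $\qm{\ell}{m}{n}(q^k,q)$ when $\ell=1,2$}\label{low}

In this section and the next, $\ell\in\{1,2\}$ and $m>\ell$.

\subsection{}\label{gamma}
Put $w_s(N)=\chi_{\ell,s}[N]$, $C=1/(q;q)_\infty$ and $\gamma_N=\sum_{\ell\mid s}q^{s/2}w_s(N)$. The following formula is what distinguishes the first two levels. For $\ell=1$ it is a known $q$-series identity, which underlies a conjugate Bailey pair in \cite{Lo}.

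\begin{prop}
For $N\in\ell\Z$, we have $\displaystyle\gamma_N=C\sum_{i\ge1}\omega_\ell(i)\,q^{\kappa(i^2-1)/4+i|N|/2}$.
\end{prop}

\begin{proof}
By symmetry we may assume $N\ge0$. Equations \eqref{basic} and \eqref{raise} give, for $\ell\mid s$ and any integer $K$,
\begin{equation}\label{pascal}
w_{s+\ell}(K)-w_{s+\ell-1}(K\mp1)=q^{(s+\ell\pm K)/2}\,w_s(K\pm\ell).
\end{equation}
For $\ell=1$ this is the $q$-Pascal rule, so the $w_s(K)$ are $q$-binomial coefficients. Lemma \ref{pos} shows that $\chi_{2,s}\equiv\chi_{1,s}$ modulo $q^{(s-1)/2}$. In both cases, therefore, $w_s(K)\to C$ in the $q$-adic topology as $s\to\infty$ with $s\equiv K\pmod2$.

Let $\ell=1$. Two applications of \eqref{pascal} give
$$w_{s+2}(N+2)-w_s(N+2)=q^{(s+N+4)/2}w_{s+1}(N+3)+q^{(s-N)/2}w_s(N).$$
Summing over $s=N,N+2,\dots$ yields $\gamma_N=Cq^{N/2}-q^{N+3/2}\gamma_{N+3}$. Iteration gives the formula.

Let $\ell=2$. In what follows $s$ runs over the even non-negative integers. For even $K\ge2$, equation \eqref{pascal} and telescoping give
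\begin{equation}\label{tele}
\sum_s\big(w_{s+1}(K\mp1)-w_s(K)\big)=C-q^{1\pm K/2}\gamma_{K\pm2}.
\end{equation}
Taking $\xi=(2^{s/2},1,1)$ in \eqref{rep} gives $q^{1/2}M_1\chi_{2,s+1}-M_2\chi_{2,s}=q\chi_{2,s}$. Multiply by $z-z^{-1}$ and extract the coefficient of $z^{N+5}$:
\begin{multline*}
q^{-1-N/2}\big(w_{s+1}(N+3)-w_s(N+2)\big)-q^{4+N/2}\big(w_{s+1}(N+7)-w_s(N+8)\big)\\
=q\big(w_s(N+4)-w_s(N+6)\big).
\end{multline*}
Add and subtract $qw_{s+1}(N+5)$ on the right, and sum over $s$ using \eqref{tele}. We obtain
$$q^{-1-N/2}(C-q^{-N/2}\gamma_N)-q^{4+N/2}(C-q^{5+N/2}\gamma_{N+10})=q^{-N/2}\gamma_{N+2}-q^{5+N/2}\gamma_{N+8}.$$
In terms of $J_N=\gamma_N-q^{6+3N/2}\gamma_{N+8}$, this says that
$$J_N+q^{1+N/2}J_{N+2}=C\big(q^{N/2}-q^{5+3N/2}\big).$$
This recursion has only one solution with all $J_N\in\Z[[q]]$, and $J_N=C(q^{N/2}-q^{N+2})$ is a solution. Hence $\gamma_N=C(q^{N/2}-q^{N+2})+q^{6+3N/2}\gamma_{N+8}$, and iteration completes the proof.
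\end{proof}

\subsection{}\label{closed}
For $\lambda\in\mathcal V$ and $k\in\Z$, define
$$F_k(\lambda)=\sum_{\ell\mid s}q^{ks/2}\lambda(\chi_{\ell,s}),\qquad\text{and, if $\ell=2$,}\qquad F'_k(\lambda)=\sum_{2\mid s}q^{ks/2}\lambda(\chi_{2,s+1}).$$
These sums converge $q$-adically by Lemmas \ref{pos} and \ref{span}. Lemma \ref{lam} and Proposition \ref{gamma} give
\begin{equation}\label{F1}
F_1(\lambda_rV_{j-1})=\sum_N\vartheta_r(N)\gamma_{N-j}=q^{(r+1-j)/2}h_{r,j}
\end{equation}
if $j\equiv r+1\pmod\ell$. Otherwise the left side is zero.

Taking $j=1$ gives $\qm{\ell}{m}{r}(q,q)=h_{r,1}$ when $\ell\mid r$. By \eqref{raise} we have $\qm{\ell}{m}{r}(1,q)=\delta_{r,0}+F_1(\lambda_rM_{\bar r})$. Together with Lemma \ref{lam} and \eqref{F1}, this proves the first identity in Theorem \ref{thmlow}(iii).

\begin{prop}
Every series $(q;q)_{\lfloor n/m\rfloor}\qm{\ell}{m}{n}(q^k,q)$ lies in the $R$-span $\mathcal W$ of $1$ and all the $h_{r,j}$.
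\end{prop}

\begin{proof}
By Lemma \ref{span}, it suffices to show that $F_k$ and $F'_k$ map $\mathcal V$ into $\mathcal W$. For $F_1$ this is \eqref{F1}. Equation \eqref{raise} gives
$$F_{k-1}(\lambda)=\lambda(1)+q^{(k-1)\ell/2}F_k(\lambda M_\ell),\qquad F'_{k-1}(\lambda)=F_k(\lambda M_1).$$
So the assertion for $F_k$ implies it for $F_{k-1}$ and $F'_{k-1}$. To increase $k$ we use \eqref{pieri}. Modulo $R$, it gives
\begin{align*}
F_k(\lambda V_1)&\equiv(q^{-k/2}+q^{k/2})F_k(\lambda)-q^{1+k/2}F_{k+2}(\lambda)&&(\ell=1),\\
F'_k(\lambda V_1)&\equiv(q^{-k}+1)F_k(\lambda)+q^{k+1}F_{k+1}(\lambda)-q^{k+2}F_{k+2}(\lambda)&&(\ell=2).
\end{align*}
Thus the assertion for $F_{k+1}$ implies it for $F_{k+2}$.
\end{proof}

\section{Indefinite theta series and the proof of Theorem \ref{thmlow}}\label{indef}

\subsection{}\label{zw}
We recall Zwegers' theorem; see \cite[Chapter 2]{Zw} and \cite[Section 2]{Za}. Let $Q$ be a rational quadratic form of signature $(1,1)$ on $\Q^2$, with bilinear form $B$. Suppose that $Q(c_1)$, $Q(c_2)$ and $B(c_1,c_2)$ are negative, and let $\phi$ be a periodic function on a coset of $\Z^2$ in $\Q^2$. Put $v=\operatorname{Im}\tau$ and $E(x)=2\int_0^xe^{-\pi u^2}du$. Then
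$$\sum_{\mathbf x}\phi(\mathbf x)\left\{E\Big(\frac{B(c_1,\mathbf x)\sqrt v}{\sqrt{-Q(c_1)}}\Big)-E\Big(\frac{B(c_2,\mathbf x)\sqrt v}{\sqrt{-Q(c_2)}}\Big)\right\}q^{Q(\mathbf x)}$$
converges absolutely and transforms with weight one under a congruence subgroup. Its transforms under $SL_2(\Z)$ are sums of series of the same kind, so it is bounded at the cusps.

We take $Q(X,Y)=X^2/4\mu+XY/2+\kappa Y^2/4$, $c_1=(-\kappa,1)$ and $c_2=(-\mu,1)$. Then $Q(c_1)=-d\kappa/4\mu$, $Q(c_2)=-d/4$ and $B(c_1,c_2)=-d/2$. The expression in braces becomes
$$E\big(X\sqrt{dv/\mu\kappa}\big)+E\big(Y\sqrt{dv}\big).$$
From now on $X=N-\mu j/d$ and $Y=i+j/d$ with $N,i\in\Z$. Then
\begin{equation}\label{squares}
Q(X,Y)=\frac{(N+\mu i)^2}{4\mu}-\frac{dY^2}4=\frac{(N-j+\kappa i)^2}{4\kappa}-\frac{dX^2}{4\mu\kappa}.
\end{equation}

\subsection{}\label{two}
Let $\eta=q^{1/24}(q;q)_\infty$.

\begin{lem}
We have
$$\sum_{N\in\Z}\varepsilon_r(N)q^{(N+\mu i)^2/4\mu}=0\quad(i\in\Z),\qquad \sum_{i\in\Z}\omega_\ell(i)q^{(N+\kappa i)^2/4\kappa}=\varpi_\ell(N)\,\eta\quad(N\in\ell\Z).$$
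\end{lem}

\begin{proof}
The first sum changes sign under $N\mapsto-N-2\mu i$. In the second sum the exponent is $p^2/24$, where $p=3i+2N$ if $\ell=1$ and $p=4i+3N/2$ if $\ell=2$. If $\varpi_\ell(N)=0$, the terms cancel under $p\mapsto-p$. Otherwise $\omega_\ell(i)=\varpi_\ell(N)\big(\frac{12}p\big)$, and $|p|$ takes each positive value prime to $6$ exactly once. Now use Euler's identity $\eta=\sum_{p>0}\big(\frac{12}p\big)q^{p^2/24}$.
\end{proof}

\subsection{}
We prove part (i) of Theorem \ref{thmlow}. Define
$$H_{r,j}=\frac1\eta\sum_{N,i\in\Z}\varepsilon_r(N)\,\omega_\ell(i)\,\frac{\sgn X+\sgn Y}2\,q^{Q(X,Y)}.$$
Let $\widehat H_{r,j}$ be obtained by replacing $\sgn X+\sgn Y$ with the sum of error functions in Section \ref{zw}. It transforms with weight $\frac12$ and has at most exponential growth at the cusps.

Write $E(x)=\sgn(x)\big(1-\operatorname{erfc}(\sqrt\pi|x|)\big)$. By \eqref{squares}, each of the two resulting $\operatorname{erfc}$ series converges absolutely. By Lemma \ref{two}, the series involving $Y$ vanishes on summing over $N$. In the other series, the sum over $i$ cancels the factor $1/\eta$. Therefore
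$$\widehat H_{r,j}=H_{r,j}-\frac12\sum_N\varepsilon_r(N)\varpi_\ell(N-j)\sgn(X)\operatorname{erfc}\big(|X|\sqrt{\pi dv/\mu\kappa}\big)\,q^{-dX^2/4\mu\kappa}.$$
The last sum is a non-zero constant times the non-holomorphic Eichler integral of $g_{r,j}$. Thus $H_{r,j}$ is a mock theta function with the stated shadow.

Since $\omega_\ell$ is odd, $q^{\nu_{r,j}}h_{r,j}$ is given by the formula for $H_{r,j}$ with $\sgn(N-j)+\sgn i$ in place of $\sgn X+\sgn Y$. Changing $\sgn i$ to $\sgn Y$ affects finitely many $i$, and each contributes zero by Lemma \ref{two}. Changing $\sgn(N-j)$ to $\sgn X$ affects finitely many $N$, and the lemma gives
\begin{equation}\label{compare}
H_{r,j}=q^{\nu_{r,j}}h_{r,j}+\frac12\sum_N\varepsilon_r(N)\varpi_\ell(N-j)\big(\sgn X-\sgn(N-j)\big)q^{-dX^2/4\mu\kappa}.
\end{equation}
All exponents in $H_{r,j}$ lie in $\nu_{r,j}+\Z$, so this proves (i).

\subsection{}
The substitutions $(N,i)\mapsto(-N,-i)$ and $(N,i)\mapsto(N+(\ell+1)\mu,\,i-\ell-1)$ give
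$$H_{r,-j}=-H_{r,j},\qquad H_{r,j+(\ell+1)d}=-H_{r^*,j},$$
where $r^*=r$ if $\ell=1$ and $r^*=m-1-r$ if $\ell=2$. By \eqref{compare}, each $h_{r,j}$ is therefore a Laurent polynomial, or differs by one from some $\pm q^eh_{r',j'}$ with $e\in\Z$ and $1\le j'\le(\ell+1)d/2$. These polynomials have integer coefficients because the series do.

Part (ii) now follows from Proposition \ref{closed}. Half-integral powers of $q$ can be discarded from the coefficients, since all the series involved lie in $\Z((q))$.

\subsection{}
It remains to finish part (iii). Let $m\ge\ell+2$, so that $(\ell+1)d>\mu$. We apply \eqref{compare} to the pair $(m-1-r,j)$ with $j=m-\bar r$. Direct calculation gives $c=\nu_{m-1-r,j}+r-\bar r$ and
$$N_0:=\mu j/d=\mu+\mu(\kappa-\bar r-1)/d .$$
Hence $m<N_0<m+1$ if $\bar r=\ell$, and $\mu<N_0<\mu+2$ if $(\ell,\bar r)=(2,1)$.

Only those $N\equiv j\pmod\ell$ with $j\le N\le N_0$ contribute to \eqref{compare}. Since $\varpi_\ell(0)=0$ and $\varepsilon_{m-1-r}(\mu)=0$, the only possibility is $N=m$ with $r=0$. This term equals $q^c$, because $\varpi_\ell(\ell)=-1$ and $(\kappa-\ell)^2/4\kappa=1/24$. By Section \ref{closed}, we conclude that $q^c\qm{\ell}{m}{r}(1,q)=H_{m-1-r,j}$.

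Suppose that $N$ and $N'$, possibly equal, lie in the support of $\varepsilon_{m-1-r}(N)\varpi_\ell(N-j)$ and satisfy $N+N'=2N_0$. They have the same parity, so $N_0\in\Z$. This forces $(\ell,\bar r)=(2,1)$ and $N_0=\mu+1$. But then $N\equiv N'\equiv\mu\pmod4$, a contradiction. So there is no cancellation in $g_{m-1-r,j}$, and this series is non-zero if and only if the support is non-empty.

Putting $N=\mu-N_1$, we need some $N_1\equiv\pm(r+1)\pmod{2\mu}$ with
$$N_1\not\equiv2\ ({\rm mod}\ 3)\ \text{ if }\ell=1,\qquad N_1\equiv1\ ({\rm mod}\ 4)\ \text{ if }\bar r=2,\qquad N_1\equiv0\ ({\rm mod}\ 4)\ \text{ if }(\ell,\bar r)=(2,1).$$
In the first two cases one of $\pm(r+1)$ will do. In the third there is no solution exactly when $\mu$ is even and $r\equiv1\pmod4$. This completes the proof of Theorem \ref{thmlow}.

\section{The behaviour of $\qm{\ell}{m}{n}(q^k,q)$ as $q\to1$}\label{limit}

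In this section $\ell\ge3$, $m\ge\ell+2$ and $n$ are fixed, and $q=e^{-t}$ with $t>0$.

\subsection{}
Identify $L\in\Z_+^m$ with the partition having $L_k$ parts equal to $k$, and put $|L|=\sum kL_k$. Let $e_1,\dots,e_m$ be the standard basis, and let $e_0=0$. Set $g_a(L)=\lambda_n(\chi_{L+ae_\ell})$, which is non-negative by Lemma \ref{pos}. For $1\le k<m$, equation \eqref{rep} reads
\begin{equation}\label{R}
g_a(L+2e_k)=g_a(L+e_{k-1}+e_{k+1})+q^{k+\sum_j\min(j,k)L_j}\,(q^a)^{\min(k,\ell)}\,g_a(L).
\end{equation}
We compare this with the system of equations
\begin{equation}\label{Qsys}
\rho_0=1,\qquad \rho_k^2=\rho_{k-1}\rho_{k+1}+\beta^{\min(k,\ell)}\quad(1\le k<m).
\end{equation}
Call $S\in\Z_+^m$ \emph{reduced} if $S_k\le1$ for all $k<m$. Both of the moves
\begin{equation}\label{moves}
L+2e_k\longrightarrow L+e_{k-1}+e_{k+1},\qquad L+2e_k\longrightarrow L\qquad(1\le k<m)
\end{equation}
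lower $\sum_kk(m-k)L_k$. So we can fix, for each $L$, a finite sequence of applications of \eqref{Qsys} that rewrites $\rho^L=\prod\rho_k^{L_k}$ in terms of reduced monomials. This gives polynomials $c_{L,S}\in\Z_+[\beta]$ such that every complex solution of \eqref{Qsys} satisfies
\begin{equation}\label{exp}
\rho^L=\sum_{S\text{ reduced}}c_{L,S}(\beta)\rho^S.
\end{equation}
Performing the same steps with \eqref{R} gives, for fixed $L$ and $L'$,
\begin{equation}\label{gexp}
g_a(L)\le\sum_Sc_{L,S}(q^a)g_a(S),\qquad g_a(L+L')=(1+o(1))\sum_Sc_{L,S}(q^a)g_a(S+L').
\end{equation}
Here $o(1)\to0$ as $q\to1$, uniformly in $a$.

\subsection{}\label{sol}

\begin{lem}
Let $0<\beta\le1$ and $0\le\alpha\le1$. The system \eqref{Qsys} has a unique solution $\rho=\rho(\beta,\alpha)$ with $\rho_m=\alpha$ and $\rho_1,\dots,\rho_{m-1}>0$, and this solution is continuous in $(\beta,\alpha)$. If $\rho'$ is a complex solution for a parameter $\beta'$ with $|\beta'|\le\beta$, and $\rho'_m=\alpha$, then $|\rho'_k|\le\rho_k$ for all $k$.

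Moreover, $\rho_\ell(\beta,0)$ is strictly increasing in $\beta$, and it equals $1$ for a unique $\beta=b\in(0,1)$.
\end{lem}

\begin{proof}
Iterate $\rho_k\mapsto(\rho_{k-1}\rho_{k+1}+\beta^{\min(k,\ell)})^{1/2}$ for $1\le k<m$, starting from zero. The iterates increase and are bounded by $k+1$, so they converge to a positive solution.

There is a constant $C_0$ with $|\rho'^S|\le C_0\rho^S$ for all reduced $S$. Then \eqref{exp} gives $|\rho_k'|^N\le C_0\rho_k^N$ for all $N$, whence $|\rho'_k|\le\rho_k$. This implies uniqueness and monotonicity in $\beta$. Continuity follows from uniqueness by compactness. The equation with $k=\ell$ shows that monotonicity is strict.

The same equation gives $\rho_\ell(1,0)>1$, since $\ell+1<m$. Any limit point of $\rho(\beta,0)$ as $\beta\to0$ satisfies $\rho_m=0$ and $\rho_k^2=\rho_{k-1}\rho_{k+1}$. It follows that $\rho_{m-1}=\dots=\rho_1=0$ at such a point, so $b$ exists.
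\end{proof}

\subsection{}\label{harnack}
Write $L\succeq L'$ if $L'$ is obtained from $L$ by a sequence of moves \eqref{moves}. In that case \eqref{R} shows that $g_a(L')\le C_0\,g_a(L)$, with $C_0$ uniform as long as $q$ and $q^a$ are bounded away from zero.

\begin{lem}
For every $S\in\Z_+^m$ there are $N\ge0$ and $r\in\{0,1\}$ with $Ne_\ell+e_r\succeq S$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of $L$ with $2Ne_\ell\succeq L$ for some $N$. It is closed under addition and under the moves. Since $4e_k\succeq2e_{k-1}+2e_{k+1}$, induction upwards and downwards from $\ell$ shows that $2e_k\in\mathcal P$ for $1\le k<m$. Hence $e_{k-1}+e_{k+1}\in\mathcal P$ for $1\le k<m$.

Let $|S|$ be even. Modulo $2$, the vector $S-S_m(e_{m-2}+e_m)$ is a sum of vectors $e_{k-1}+e_{k+1}$ with $k\le m-2$. We may add and subtract $2e_k$ for $k<m$ within $\mathcal P$, so $S\in\mathcal P$.

If $|S|$ is odd, then $S+e_1\in\mathcal P$, and $2Ne_\ell+e_1\succeq S+2e_1\succeq S$ for some $N$.
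\end{proof}

\subsection{}\label{ratio}

\begin{prop}
There is $c>0$ such that $\qm{\ell}{m}{n}(1,e^{-t})\ge e^{c/t}$ for small $t$. For each $k\in\Z$, the ratio $\qm{\ell}{m}{n}(q^k,q)/\qm{\ell}{m}{n}(1,q)$ tends to $b^{k\ell/2}$ as $q\to1^-$.
\end{prop}

\begin{proof}
Put $T_a=\sum_{r=0}^{\ell-1}g_a(e_r)$ and $Z=\sum_aT_a=\qm{\ell}{m}{n}(1,q)$. Fix $0<\beta_-<b<\beta_+<1$, and let $a_\pm$ be the least integer $a$ with $q^a\le\beta_\pm$. We claim that there are $C_0$ and $\theta<1$ such that, for $q$ near $1$,
\begin{equation}\label{tails}
T_a\le C_0\theta^{a_+-a}Z\quad(a\le a_+),\qquad T_a\le C_0\theta^{a-a_-}Z\quad(a\ge a_-).
\end{equation}

For the first bound take $\rho=\rho(\beta_+,0)$, so that $\rho_\ell>1$. By \eqref{exp}, for each $N$ there is a reduced $S$ with $S_m=0$ and $c_{Ne_\ell,S}(\beta_+)\ge c_1\rho_\ell^N$. Here $c_1>0$ is independent of $N$. Apply \eqref{gexp} twice, and then remove $2S$ using \eqref{R}. For $a<a_+$ and $0\le r<\ell$, we get
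$$g_{a+2N}(e_r)\ge(1+o(1))\,c_1^2\rho_\ell^{2N}g_a(e_r+2S)\ge(1+o(1))\,c_1^2\rho_\ell^{2N}\beta_+^{\ell m}\,g_a(e_r).$$
For a suitable fixed $N$ and $q$ near $1$, it follows that $T_{a+2N}\ge2T_a$ whenever $a<a_+$. This proves the first bound. Since $T_{\lfloor n/\ell\rfloor}\ge1$, it also proves that $Z\ge e^{c/t}$.

For the second bound choose $\alpha>0$ so small that $\rho=\rho(\beta_-,\alpha)$ has $\rho_\ell<1$. Let $W_a$ be the maximum of $g_a(S)/\rho^S$ over reduced $S$. By Lemma \ref{pos}, only the finitely many $S$ with $S_m\le n/m$ matter. For $a\ge a_-$, equations \eqref{exp} and \eqref{gexp} give
$$g_{a+1}(S)=g_a(S+e_\ell)\le W_a\sum_{S'}c_{S+e_\ell,S'}(\beta_-)\rho^{S'}=\rho_\ell\,\rho^SW_a .$$
Hence $W_{a+1}\le\rho_\ell W_a$. Clearly $T_a=O(W_a)$, and Lemma \ref{harnack} gives $W_{a_-}=O(Z)$. This proves \eqref{tails}.

Finally,
$$\qm{\ell}{m}{n}(q^k,q)=\sum_{a\ge0}\sum_{r=0}^{\ell-1}q^{k(a\ell+r-n)/2}g_a(e_r).$$
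By \eqref{tails}, the terms with $a$ outside $[a_+-t^{-1/2},\,a_-+t^{-1/2}]$ contribute $o(Z)$, both to this sum and to $Z$. For the other terms, $\beta_--o(1)\le q^a\le\beta_++o(1)$. Letting $\beta_\pm\to b$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thmhigh}}\label{high}

Until Section \ref{last} we keep the assumptions of Section \ref{limit}. We put $\rho=\rho(b,0)$, $y=b^{-1/2}$ and $p=m-\ell\ge2$.

\subsection{}
Let $S_k$ be the monic Chebyshev polynomial given by $S_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. It satisfies
\begin{equation}\label{cheb}
S_{k-1}(x)+S_{k+1}(x)=xS_k(x),\qquad S_{k-1}(x)S_{k+1}(x)=S_k(x)^2-1.
\end{equation}
Put $Q_k=y^{\min(k,\ell)}\rho_k$. Then \eqref{Qsys} becomes $Q_k^2=Q_{k-1}Q_{k+1}+1$ for $k\ne\ell$, together with $Q_\ell^2=yQ_{\ell-1}Q_{\ell+1}+1$. We also have $Q_0=Q_{m-1}=1$ and $Q_\ell=y^\ell$.

With $w=Q_1$ and $u=Q_{m-2}$, it follows that $Q_k=S_k(w)$ for $0\le k\le\ell$, and $Q_{m-1-k}=S_k(u)$ for $0\le k<p$. Comparing the equation at $k=\ell$ with \eqref{cheb} gives
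\begin{equation}\label{E}
S_\ell(w)=S_{p-1}(u)=y^\ell,\qquad S_p(u)=yS_{\ell-1}(w).
\end{equation}

\begin{lem}
The number $b$ is an algebraic integer, and the $\rho_k$ are algebraic.
\end{lem}

\begin{proof}
Suppose that $y$ lies in the maximal ideal of a valuation ring of $\Q(y,u,w)$. By the first equations in \eqref{E}, the ring contains $u$ and $w$. Since $S_p(u)S_{p-2}(u)=y^{2\ell}-1$, the element $S_p(u)$ is a unit. This contradicts the last equation in \eqref{E}. So $1/y$ lies in every valuation ring and is integral over $\Z$. The rest follows from \eqref{E}.
\end{proof}

\subsection{}\label{perron}

\begin{lem}
For every $j\ge1$, the field $\Q(b^j)$ contains $b$ and $y^\ell$.
\end{lem}

\begin{proof}
Let $\sigma$ be an automorphism of $\overline\Q$ fixing $b^j$, so that $\zeta=\sigma(b)/b$ has absolute value one. Lemma \ref{sol} gives $|\sigma\rho_k|\le\rho_k$, and equality holds at $k=\ell$ because $\rho_\ell=1$. For $1\le k\le m-2$ we have
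$$|\sigma\rho_k|^2\le|\sigma\rho_{k-1}|\,|\sigma\rho_{k+1}|+b^{\min(k,\ell)}\le\rho_k^2 .$$
So equality at $k$ forces equality at $k\pm1$. Thus all the numbers $\zeta_k=\sigma(\rho_k)/\rho_k$ with $k<m$ have absolute value one. The equality case of the triangle inequality then gives
$$\zeta_k^2=\zeta_{k-1}\zeta_{k+1}=\zeta^{\min(k,\ell)}\quad(1\le k\le m-2),\qquad \zeta_{m-1}^2=\zeta^\ell .$$
Hence $\zeta_k=\zeta_1^k$, $\zeta=\zeta_1^2$ and $\zeta_1^\ell=1$. As $\ell+1<m$, we also have $\zeta_{\ell+1}^2=\zeta^\ell$, and so $\zeta_1^2=1$. Therefore $\sigma$ fixes $b$.

If $\ell$ is even, then $y^\ell$ is a power of $b$. If $\ell$ is odd, then $\zeta_1=1$, so $\sigma$ fixes $\rho_{m-1}=y^{-\ell}$.
\end{proof}

\subsection{}\label{nonreal}

\begin{prop}
No positive power of $b$ is totally real.
\end{prop}

\begin{proof}
Suppose otherwise. By Lemma \ref{perron}, both $b$ and $y^\ell$ are totally real. Let $b',y',u',w'$ be the images of $b,y,u,w$ under an automorphism of $\overline\Q$, and suppose that $|b'|>1$. Then $K=y'^\ell$ is real and $0<|K|<1$.

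At the $k+1$ points $2\cos\big((i+\frac12)\pi/(k+1)\big)$, $0\le i\le k$, the polynomial $S_k$ alternates in sign and has absolute value at least one. So for $k\ge1$ all roots of $S_k-K$ lie in $(-2,2)$. In particular $u',w'\in(-2,2)$.

By \eqref{cheb} and \eqref{E}, each of the real numbers $x=S_p(u')$ and $x=S_{\ell-1}(w')$ satisfies $|x^2+K^2-1|<2|Kx|$. This implies $1-|K|<|x|<1+|K|$. The last equation in \eqref{E} now shows that $y'$ is real and that $|y'|>(1-|K|)/(1+|K|)$. That is, $b'>1$ and
\begin{equation}\label{bound}
\sqrt{b'}<\frac{b'^{\,\ell/2}+1}{b'^{\,\ell/2}-1}.
\end{equation}
The right side decreases in both $b'$ and $\ell$.

We now use Kronecker's theorem: an algebraic integer with all conjugates in $[-2,2]$ is conjugate to $2\cos(2\pi/N)$ for some $N\ge1$.

Let $\ell=3$. Then $y=by^3$ is totally real, so all conjugates of $b$ are positive. The two sides of \eqref{bound} agree at $b'=(3+\sqrt5)/2=2+2\cos(2\pi/5)$. So the conjugates of $b-2$ lie in $(-2,2\cos(2\pi/5))$. This forces $N\le4$, and $b$ is a rational integer. But $0<b<1$.

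Let $\ell\ge4$. Then \eqref{bound} gives $b'<\big((b'^2+1)/(b'^2-1)\big)^2$. At $b'=2.245$ the right side is less than $2.236$, so $b'<2.245<1+2\cos(2\pi/7)$. The conjugates of $b-1$ therefore lie in $[-2,2\cos(2\pi/7))$, which forces $N\le6$. Then $b$ is a rational integer or $(1\pm\sqrt5)/2$, again contradicting $0<b<1$.
\end{proof}

\subsection{}\label{cyc}
We next show that $\M$ can only produce cyclotomic limits.

\begin{lem}
Let $F\in\M\cap\Q((q))$, and suppose that $F(e^{-t})$ is not bounded by a power of $1/t$ as $t\to0^+$. Then $F(e^{-t})\sim\alpha\,t^we^{c/t}$ for some real $w,c$ and some non-zero $\alpha\in\Qab(\sqrt\pi)$.
\end{lem}

\begin{proof}
Call a modular form or mock theta function \emph{cyclotomic} if its holomorphic expansions at both $\infty$ and $0$ have coefficients in $\Qab$. Holomorphic forms of integral weight on $\Gamma(N)$ are spanned by forms with coefficients in $\Q(e^{2\pi i/N})$ at every cusp \cite[Chapters 3 and 6]{Sh}. Dividing by powers of $\eta$, we see that every modular form is a linear combination of cyclotomic ones.

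For each $N$, the vector of unary theta series $\big(\sum_{i\equiv h\,(2N)}iq^{i^2/4N}\big)_h$ is, up to a scalar, the shadow of a mock modular form with rational coefficients for the dual Weil representation \cite{BS}, \cite[Theorem 1.1]{LS}. The matrices of this representation have entries in $\Qab$, so the components of that form are cyclotomic. Hence every mock theta function is also a linear combination of cyclotomic ones.

We may thus write $P(q)F=\sum\alpha_iq^{c_i}f_i$ with $\alpha_i\in\C$ and $f_i$ cyclotomic. Apply to the coefficients a $\Qab$-linear map $\C\to\Qab$ that does not annihilate $P$. This lets us assume that $P\in\Qab[q]$ and $\alpha_i\in\Qab$.

If $f$ is cyclotomic of weight $w$, the transformation $\tau\mapsto-1/\tau$ gives, at $q=e^{-t}$,
$$f=(2\pi/t)^w\sum_{\nu>0}\alpha_\nu e^{4\pi^2\nu/t}+O(t^{-C_0}).$$
The sum is finite and $\alpha_\nu\in\Qab$. The non-holomorphic part of the completion has been absorbed in the error term. Consequently
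$$F(e^{-t})=\sum_{\nu>0}\Phi_\nu(t)e^{4\pi^2\nu/t}+O(t^{-C_1}),$$
where each $\Phi_\nu$ is a convergent Laurent series in $t^{1/2}$ over $\Qab(\sqrt\pi)$. By hypothesis some $\Phi_\nu$ is non-zero, and the largest such $\nu$ gives the result.
\end{proof}

We can now prove part (i) of Theorem \ref{thmhigh}. The assertions about $b$ are contained in Propositions \ref{ratio} and \ref{nonreal}. Suppose that $\qm{\ell}{m}{n}(q^k,q)$ and $\qm{\ell}{m}{n}(q^{k'},q)$ both lie in $\M$, with $k>k'$. By Proposition \ref{ratio} both grow exponentially, and their ratio tends to $b^{(k-k')\ell/2}$.

By the lemma, this number lies in $\Qab(\sqrt\pi)$. It is algebraic and $\pi$ is transcendental, so it lies in $\Qab$. Being real, it is then totally real. Its square contradicts Proposition \ref{nonreal}.

\subsection{}\label{last}
Finally, let $m=\ell+1$ with $\ell\ge3$. By \cite[Proposition 2.3(i)]{BCSV}, for $0\le k,n\le\ell$ we have $\lambda_n(\chi_{\ell,2\ell j\pm k})=\delta_{k,n}q^{j(\ell j\pm n)}$. Equation \eqref{dual} gives $\lambda_\ell V_1=\lambda_{\ell-1}+(1-q)\lambda_{\ell+1}$. Evaluate this on $\chi_{\ell,s}$ using \eqref{pieri}, and sum over $s$. The result is
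$$(1-q)\qm{\ell}{\ell+1}{\ell+1}(1,q)=\sum_{i\ge0}q^{\ell i^2+(\ell-2)i}+\frac12\sum_{i\in\Z}q^{\ell i(i+1)}-\sum_{i\in\Z}q^{\ell i^2+(\ell-1)i}.$$
The two bilateral sums are theta series up to powers of $q$. So it suffices to show that the first sum, which we call $F$, is not in $\M$.

Suppose that $F$ satisfies \eqref{defM}. Collecting terms, we may assume that the pairs $(c_i,w_i)$ are distinct, where $w_i$ is the weight of $f_i$. Let $\tau=x+iv$ with $x\in\Q$ and $v\to0$. Then $F=O(1/v)$. The exponentially large terms of $f_i$ come from its principal part at the cusp $x$, and they are multiplied by $e^{-2\pi c_iv}v^{-w_i}$. These functions of $v$ are linearly independent. Hence no $f_i$ has a pole in its holomorphic part at any cusp.

The Petersson norm of a cuspidal shadow is its pairing with the principal parts \cite[Proposition 3.5]{BF}. So all the shadows vanish, and the $f_i$ are holomorphic modular forms. It follows that the asymptotic expansion of $F(e^{-t})$ as $t\to0^+$ is a convergent Laurent series in $t^{1/2}$.

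On the other hand, put $\alpha=\frac12-\frac1\ell$. The Euler--Maclaurin formula gives
$$e^{-\ell\alpha^2t}F(e^{-t})\sim\frac12\sqrt{\frac\pi{\ell t}}-\sum_{j\ge0}\frac{B_{2j+1}(\alpha)}{2j+1}\,\frac{(-\ell t)^j}{j!}.$$
The Bernoulli polynomials satisfy $|B_{2j+1}(\alpha)|\sim2\,(2j+1)!\,(2\pi)^{-2j-1}\sin2\pi\alpha$ as $j\to\infty$. Since $0<\alpha<\frac12$, the series diverges for every $t\ne0$. This contradiction proves part (ii), and completes the proofs of Theorems \ref{thmhigh} and \ref{class}.

\begin{thebibliography}{99}
\bibitem{B} R. Biswal, \emph{Graded characters, Demazure multiplicities, and Chebyshev polynomials}, arXiv:2604.17437.
\bibitem{BCK} R. Biswal, V. Chari and D. Kus, \emph{Demazure flags, $q$-Fibonacci polynomials and hypergeometric series}, arXiv:1607.01069.
\bibitem{BCSV} R. Biswal, V. Chari, L. Schneider and S. Viswanath, \emph{Demazure flags, Chebyshev polynomials, partial and mock theta functions}, arXiv:1502.05322.
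\bibitem{BK} R. Biswal and D. Kus, \emph{A combinatorial formula for graded multiplicities in excellent filtrations}, arXiv:1712.02667.
\bibitem{BOZ} R. Biswal, K. Ono and J. Zhang, \emph{Chebyshev quotients, Demazure multiplicities, and Dyck-path models}, arXiv:2604.25246.
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem{BS} J. H. Bruinier and M. Schwagenscheidt, \emph{Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products}, arXiv:1607.02701.
\bibitem{CGZ} F. Calegari, S. Garoufalidis and D. Zagier, \emph{Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem{CSSW} V. Chari, L. Schneider, P. Shereen and J. Wand, \emph{Modules with Demazure flags and character formulae}, SIGMA 10 (2014), 032.
\bibitem{CV} V. Chari and R. Venkatesh, \emph{Demazure modules, fusion products and $Q$-systems}, arXiv:1305.2523.
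\bibitem{DK} P. Di Francesco and R. Kedem, \emph{Difference equations for graded characters from quantum cluster algebra}, arXiv:1505.01657.
\bibitem{FF} B. Feigin and E. Feigin, \emph{Homological realization of the restricted Kostka polynomials}, arXiv:math/0503058.
\bibitem{Jing} N. Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. 87 (1991).
\bibitem{Kato} S. Kato, \emph{Higher level BGG reciprocity for current algebras}, arXiv:2207.07447.
\bibitem{LS} Y. Li and M. Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, arXiv:2101.05583.
\bibitem{Lo} J. Lovejoy, \emph{Ramanujan-type partial theta identities and conjugate Bailey pairs}, Ramanujan J. 29 (2012).
\bibitem{Naoi} K. Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, arXiv:1012.5480.
\bibitem{SW} A. Schilling and S. O. Warnaar, \emph{Supernomial coefficients, polynomial identities and $q$-series}, Ramanujan J. 2 (1998).
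\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.
\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications}, Ast\'erisque 326 (2009).
\bibitem{Za2} D. Zagier, \emph{The dilogarithm function}, in Frontiers in number theory, physics, and geometry II, Springer, 2007.
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.
\end{thebibliography}
\end{document}
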